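# Densities of BSDEs without sign or compatibility conditions

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the marginal laws of the solution $(Y,Z)$ of a Markovian BSDE with Lipschitz or quadratic driver and Borel terminal condition. Known criteria for a density of $Y_t$ require sign conditions, or a driver that is independent of the state when $z=0$. We remove both requirements for drivers that are analytic on $\{z=0\}$, and for autonomous equations with constant discounting. The price is a countable set of exceptional times, which cannot be avoided. For $Z_t$ we obtain densities without convexity assumptions, including joint densities in higher dimension. For an arbitrary driver, $Y_t$ has a density for almost every terminal condition in any two-dimensional affine family of bounded perturbations.

## 1. Introduction

### 1.1 Setting

Let $W$ be a $d$-dimensional Brownian motion. Consider

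$$X_t=X_0+\int_0^t b(s,X_s)\,ds+\int_0^t\sigma(s,X_s)\,dW_s,$$

$$Y_t=g(X_T)+\int_t^T h(s,X_s,Y_s,Z_s)\,ds-\int_t^T Z_s\cdot dW_s,$$

with $X_0\in\mathbb R^d$ and $Y$ real-valued. Throughout, $b,h,g$ are Borel and $b$ is bounded. The $d\times d$ matrix $\sigma$ is bounded and Lipschitz in $(t,x)$, and $a=\sigma\sigma^{\mathsf T}$ is uniformly elliptic. We assume one of the following.

- **(L)** $h$ is $K$-Lipschitz in $(y,z)$, and $|g(x)|+|h(t,x,0,0)|\le K(1+|x|)^K$.
- **(Q)** $|g(x)|+|h(t,x,0,0)|\le K$, and
$$|h(t,x,y,z)-h(t,x,y',z')|\le K|y-y'|+K(1+|z|+|z'|)|z-z'|.$$

We use the version of $Z$ that is continuous on $[0,T)$. In the theorems, $t\in(0,T)$. "Non-constant" means not a.e. constant, "smooth" means $C^\infty$, and countable sets may be finite or empty.

### 1.2 Previous results

Building on [AK, AB], Mastrolia, Possamaï and Réveillac [MPR] proved that $Y_t$ and $Z_t$ have densities when $d=1$, for Lipschitz and quadratic drivers. In the quadratic case, their criterion for $Y$ requires $g'$ and $h_x$ to have a common sign. Their criteria for $Z$ require one-sided bounds on second derivatives of $g$ and $h$, together with $h_{xz}=h_{yz}=0$. Positivity methods were later extended to non-Markovian and coupled equations [M, OS, LP].

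The strongest result we know without sign conditions is due to Bourguin and Schwarz [BS, Theorem 2.12]. They show, in any dimension, that $Y_t$ has a density whenever $g$ is non-constant. Besides our assumptions in case (L), they require $b,\sigma,h,g$ to be continuously differentiable in the space variables, with $\nabla g$ bounded. They also impose the *compatibility condition*

$$\nabla_xh(t,x,y,0)=0. \tag{1}$$

Their proof applies unique continuation and backward uniqueness to the differentiated PDE. These tools were used earlier for BSDEs in [ESX]. Condition (1) excludes, for example, a state-dependent running cost, and their theorem does not concern the law of $Z$.

### 1.3 New results

Put $h_0(t,x,y)=h(t,x,y,0)$, and let $\mathcal T$ be the set of times at which $Y_t$ has no density.

**Theorem 1 (the law of $Y$, any dimension).**

(a) If $h_0$ does not depend on $x$ and $g$ is non-constant, then $\mathcal T=\emptyset$.

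(b) If $h_0$ is real analytic on $(0,T)\times\mathbb R^d\times\mathbb R$ and $g$ is non-constant, then $\mathcal T$ is countable.

(c) Let $b,\sigma$ be independent of time and let $h=f(x,z)-\delta y$, with $\delta\in\mathbb R$. Then $\mathcal T$ is countable, unless $Y_t=g(X_t)+c(t)$ with $c$ deterministic and $g$ a.e. equal to a $C^1$ function. In particular, $\mathcal T$ is countable if $g$ has no $C^1$ version, or if $g(X_T)$ has a density.

Part (a) contains the theorem of [BS]. It removes their differentiability assumptions and allows quadratic growth. Parts (b) and (c) remove condition (1). In (c), $\mathcal T$ can contain any prescribed countable set.

For $Z$, first let $d=1$ and let $b,\sigma,h$ be smooth. Define

$$G=\sigma h_x+z\Big(h_y+b_x-\frac{\sigma_t+b\sigma_x}{\sigma}-\frac{\sigma\sigma_{xx}}2\Big),\qquad \mathcal D=\sigma\partial_x+z\partial_y,$$

$$\Gamma=\{(t,x,y,z):\mathcal D^kG=0\text{ for all }k\ge1\}.$$

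**Theorem 2 (the law of $Z$, $d=1$).** Let $b,\sigma,h$ be smooth.

(a) If $G$ depends only on $(t,z)$, then for every $t$, $Z_t$ is deterministic or has a density. Under (Q), it has a density if and only if $g$ is non-constant.

(b) In general, for all but countably many $t$, the law of $Z_t$ restricted to the event $\{(t,X_t,Y_t,Z_t)\notin\Gamma\}$ is absolutely continuous. Thus if $\Gamma=\emptyset$, then $Z_t$ has a density at these times, whatever $g$ is.

(c) If (Q) holds, $b,\sigma,h$ are real analytic and $g$ is non-constant, then $Z_t$ has a density for all but countably many $t$.

Next let $X=W$ and $h=h(t,z)$, in any dimension. Call $e\neq0$ an *invariant direction* if $g(\cdot+se)=g$ a.e. for every $s\in\mathbb R$. Such a direction forces $e\cdot Z\equiv0$, so the hypothesis on $g$ below is necessary.

**Theorem 3 (the joint law of $Z$).** Let $X=W$ and $h=h(t,z)$. Assume (Q), and assume that $g$ has no invariant direction.

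(a) For every $t$ and every $e\ne0$, $e\cdot Z_t$ has a density.

(b) If $d=2$ and $h$ is smooth, then $Z_t$ has a density on $\mathbb R^2$ for all but countably many $t$.

(c) If $h=\alpha(t)+\beta(t)\cdot z+\frac\gamma2|z|^2$ with $\gamma\in\mathbb R$, then $Z_t$ has a density on $\mathbb R^d$ for every $t$.

(d) Let $h$ be real analytic near $[0,T]\times\mathbb R^d$, let $g$ be Lipschitz, and fix $t$. For all $\lambda$ outside a closed discrete subset of $\mathbb R$, the terminal condition $\lambda g$ gives $Z_t$ a density on $\mathbb R^d$.

To our knowledge, these are the first such criteria for $Z$ without sign conditions. The last theorem assumes nothing about the structure of $h$.

**Theorem 4 (arbitrary drivers).** Fix $t$. Let $\phi_1,\dots,\phi_n$ be bounded Borel functions, linearly independent in $L^\infty$, and use the terminal condition $g_\lambda=g+\sum_i\lambda_i\phi_i$.

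(a) If $n\ge2$, then $Y_t$ has a density for a.e. $\lambda\in\mathbb R^n$.

(b) If $n\ge3$, $d=1$ and $b,\sigma,h$ are smooth, the same holds for $Z_t$.

The numbers $2$ and $3$ are optimal.

As an illustration, take the utility maximisation driver that motivates [MPR]:

$$h=-z\cdot\theta-\frac{|\theta|^2}{2\alpha}+\frac\alpha2\operatorname{dist}^2\Big(z+\frac\theta\alpha,\,C\Big).$$

It satisfies (Q) for every bounded Borel $\theta$ and every nonempty closed $C$. If $\theta=\theta(x)$ and $X$ is time-homogeneous, then (1) generally fails, but Theorem 1(c) applies. If $\theta=\theta(t)$, $X=W$ and $d=1$, Theorem 3(a) gives $Z_t$ a density for every non-constant bounded Borel $g$. The corresponding application in [MPR] assumes that $C$ is smooth and $g''\ge0$ a.e.

**Scope.** Like [BS], we take $b,\sigma$ bounded and $\sigma$ Lipschitz in time. The sign criteria of [MPR] allow linear growth and apply at a prescribed time, so they are not special cases of our theorems. We prove no tail estimates. We also leave open whether Theorem 3(b) holds for $d\ge3$.

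## 2. Preliminaries

Write $P=\partial_t+\frac12\operatorname{tr}(aD^2)$. The symbols $\nabla$ and $D^2$ denote spatial derivatives, and $W^{1,2}_p$ is the parabolic Sobolev space. A function of $x$ is *flat* at $x_0$ if it is $O(|x-x_0|^n)$ for every $n$.

The forward equation has a unique strong solution [V]. For $t>0$, the law of $X_t$ is equivalent to Lebesgue measure [Ar]. For existence, uniqueness, comparison, stability and BMO estimates for the BSDE, see [Zh, Chapters 4 and 7]. Under (Q), we mean the solution with $Y$ bounded.

We use the following standard representation.

**Proposition 5.** There is a function $u$ on $[0,T)\times\mathbb R^d$, independent of $X_0$, such that

$$Pu+b\cdot\nabla u+h(t,x,u,\sigma^{\mathsf T}\nabla u)=0\quad\text{a.e.}, \tag{2}$$

$$Y_t=u(t,X_t),\qquad Z_t=(\sigma^{\mathsf T}\nabla u)(t,X_t).$$

For $T'<T$ and $p<\infty$, the norm of $u$ in $W^{1,2}_p((0,T')\times B_1(x))$ grows at most polynomially in $x$. In particular, $u$ and $\nabla u$ are continuous. Under (Q), $u$ is bounded and $\nabla u$ is bounded on $[0,T']\times\mathbb R^d$. These bounds depend on the data only through the constants in the assumptions. If $b,\sigma,h$ are smooth, then $u$ is smooth for $0<t<T$.

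*Proof.* Suppose first that $g\in C_c^\infty$ and $h(\cdot,\cdot,0,0)$ is bounded. After mollification of the coefficients, (2) has a bounded classical solution with terminal value $g$ [LSU, Theorem V.8.1]. The maximum principle, the Hölder and gradient estimates [LSU, V.1–4], and the $L^p$ estimates [LSU, IV.9–10] use no derivatives of $b$ or $h$. Hence a subsequence converges to a solution of (2). The Itô–Krylov formula gives the representation.

In general, approximate $g$ a.e. by $C_c^\infty$ functions with a common growth bound, and truncate the term $h(t,x,0,0)$. The corresponding solutions $u_n$ satisfy a common polynomial bound under (L), and a common bound under (Q). The interior versions of the estimates above do not involve derivatives of the terminal data. Under (L) the linear estimates suffice, since (2) can be written as a linear equation with bounded coefficients and source $h(t,x,0,0)$.

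A subsequence therefore converges to a solution $u$ with the stated bounds. Stability of the BSDE gives $Y_t=u(t,X_t)$, and the Itô–Krylov formula identifies $Z$. Smoothness follows from the Schauder estimates. ∎

Since $Y$ is continuous, for every starting point we have

$$u(t,X_t)\to g(X_T)\quad\text{a.s. as }t\uparrow T. \tag{3}$$

In particular, if $u$ does not depend on $x$, then $g$ is a.e. constant.

**Lemma 6.**

(i) If $F\in C^1(\mathbb R^d;\mathbb R^k)$, the law of $F(X_t)$ restricted to $\{\operatorname{rank}DF(X_t)=k\}$ is absolutely continuous.

(ii) A smooth function is flat at every Lebesgue density point of its zero set.

(iii) Let $q$ be $C^1$ on an open subset of $\mathbb R\times\mathbb R^d$. For all but countably many $t$, we have $q_t(t,\cdot)=0$ a.e. on $\{q(t,\cdot)=0\}$.

*Proof.* (i) By the implicit function theorem and Fubini's theorem, the preimage of a null set under a submersion is null.

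(ii) A lowest-order nonzero Taylor term would make the function nonzero on an open cone near the point.

(iii) The set $\{q_t\ne0\}$ is a countable union of open boxes $J\times B$. In each box, $q$ is strictly monotone in $t$. The sets $\{x\in B:q(t,x)=0\}$, $t\in J$, are therefore disjoint, and only countably many have positive measure. ∎

## 3. Two lemmas on critical sets

Let $Q_r(t_0,x_0)=[t_0,t_0+r^2]\times\overline B_r(x_0)$. As $P$ is a backward operator, interior estimates on this cylinder hold up to the time $t_0$. We consider the inequality

$$|Pw|\le M(|w|+|\nabla w|). \tag{4}$$

It can be written as a linear equation with lower-order coefficients bounded by $M$, so the interior $L^p$ estimates apply.

We use the doubling theorems of Escauriaza, Fernández and Vessella [EFV, Theorems 2 and 3], in rescaled form. They are stated for divergence-form operators, which makes no difference because $a$ is Lipschitz.

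> Suppose that $w$ satisfies (4) on $Q_{4\rho}(t_0,x_0)$ and that $w(t_0,\cdot)\not\equiv0$ on $B_\rho(x_0)$. Then there is a constant $C$, depending on $w$, such that
> $$\int_{B_{2r}}w(t_0,x)^2dx\le C\int_{B_r}w(t_0,x)^2dx,\qquad \int_{Q_r}w^2\le Cr^2\int_{B_r}w(t_0,x)^2dx. \tag{5}$$
> The first inequality holds for $r\le\rho/2$ and the second for all small $r$. Here $B_r=B_r(x_0)$ and $Q_r=Q_r(t_0,x_0)$.

The first lemma controls the zeros of $\nabla w$ without differentiating the equation. This is what permits Borel coefficients.

**Lemma 7.** Let $I\subset[0,T]$ be a compact interval and let $t_0\in I$, with $t_0<\max I$. Let $w\in W^{1,2}_p(I\times B)$ for all $p<\infty$ and all balls $B$. Assume (4) with $M$ locally bounded. Suppose that $w(t_0,x_0)=0$ and that either

(i) $x_0$ is a density point of $E=\{\nabla w(t_0,\cdot)=0\}$, or

(ii) $w(t_0,\cdot)$ is flat at $x_0$.

Then $w(t_0,\cdot)\equiv0$. If moreover $M$ is bounded and $w$ has polynomial growth, then $w\equiv0$ on $I\times\mathbb R^d$.

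*Proof.* Fix $\rho>0$ with $t_0+16\rho^2\in I$, and suppose that $w(t_0,\cdot)\not\equiv0$ on $B_\rho(x_0)$. Put $m(r)=\sup_{B_r}|w(t_0,\cdot)|$. Iterating the first inequality in (5) gives $m(r)\ge cr^N$ for some $c,N>0$. This excludes (ii).

For small $r$, the interior gradient estimate and (5) give

$$r\sup_{B_r}|\nabla w(t_0,\cdot)|\le C\Big(r^{-d-2}\int_{Q_{2r}}w^2\Big)^{1/2}\le Cm(r).$$

Take $p>d$. Since $w(t_0,x_0)=0$, Morrey's inequality yields

$$m(r)\le Cr\Big(r^{-d}\int_{B_r}|\nabla w(t_0,x)|^pdx\Big)^{1/p}\le Cm(r)\Big(\frac{|B_r\setminus E|}{|B_r|}\Big)^{1/p}.$$

This excludes (i). Hence $w(t_0,\cdot)=0$ on $B_\rho(x_0)$. Now (ii) holds at every point of that ball, and iteration with the same $\rho$ gives $w(t_0,\cdot)\equiv0$.

For the last assertion we recall the classical Dirichlet quotient argument [BT]. Take $t_1\in(t_0,\max I)$ and set $\omega(s)=e^{-\sqrt{1+|x|^2}}\,w(t_1-s,\cdot)$. By interior estimates, $\omega\in H^1_sL^2_x\cap L^2_sH^2_x$. With $A=1-\frac12\operatorname{div}(a\nabla)$ and norms in $L^2(\mathbb R^d)$,

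$$\omega'+A\omega=F,\qquad \|F\|^2\le C\langle A\omega,\omega\rangle.$$

Thus $(\|\omega\|^2)'\le C\|\omega\|^2$, so $\omega$ remains zero once it vanishes.

Where $\omega\neq0$, put $\Lambda=\langle A\omega,\omega\rangle/\|\omega\|^2\ge1$ and $\zeta=A\omega-\Lambda\omega$. Since $\zeta\perp\omega$ and $\partial_ta$ is bounded,

$$\|\omega\|^2\Lambda'\le C\langle A\omega,\omega\rangle-2\|\zeta\|^2+2\langle\zeta,F\rangle\le C'\Lambda\|\omega\|^2.$$

Also $|(\log\|\omega\|^2)'|\le C\Lambda$. By Gronwall's lemma, $\omega$ cannot reach zero from a nonzero value. As $\omega(t_1-t_0)=0$, we get $\omega\equiv0$. Finally let $t_1\uparrow\max I$. ∎

The difference of two solutions of (2) with the bounds of Proposition 5 satisfies (4), with $M$ bounded on each time interval $[0,T']$, $T'<T$. So Lemma 7 applies to such differences.

When (1) fails, a source term appears in (4), and the critical set can have positive measure. The next lemma shows that the source immediately thins out such a set.

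**Lemma 8.** Let $R$ be smooth near $(t_0,x_0)$, with nonzero Taylor series at that point, and let $R(t,x_0)=0$ for all $t$. Let $w\in W^{1,2}_p(Q_{r_0}(t_0,x_0))$ for all $p<\infty$, and suppose that

$$|Pw+R|\le M(|w|+|\nabla w|),\qquad w(t_0,x_0)=0,$$

with $M$ constant. Put $E_t=\{\nabla w(t,\cdot)=0\}$. If $x_0$ is a density point of $E_{t_0}$, then

$$\lim_{r\to0}\frac{|E_{t_0+r^2}\cap B_r(x_0)|}{|B_r|}=0.$$

*Proof.* We use a blow-up argument of the kind familiar from Schauder theory [Si]. Translate $(t_0,x_0)$ to the origin, and let $P_0$ be $P$ with its coefficients frozen there.

For some $k\ge1$, the functions $r^{-k}R(r^2t,rx)$ converge locally uniformly, as $r\to0$, to a nonzero polynomial $R_0$. This polynomial is parabolically homogeneous of degree $k$, and $R_0(t,0)=0$. Solving recursively for the coefficients of the powers of $t$, we find a unique polynomial $\Phi$ with

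$$P_0\Phi=-R_0,\qquad\Phi(0,\cdot)=0.$$

It is parabolically homogeneous of degree $k+2$. Moreover $\nabla\Phi(1,\cdot)\not\equiv0$. Otherwise homogeneity would make $\Phi$, and hence $R_0$, independent of $x$, which would force $R_0=0$.

*Step 1: blow-up limits.* Let $r_j\to0$ and $S_j>0$ satisfy $r_j^{k+2}/S_j\to\theta\in[0,\infty)$. Put $w_j(t,x)=w(r_j^2t,r_jx)/S_j$, and suppose that

$$\sup_{Q_\rho}|w_j|\le C\rho^{k+2}\qquad(1\le\rho\le r_0/r_j). \tag{6}$$

We claim that $(w_j,\nabla w_j)\to\theta(\Phi,\nabla\Phi)$ locally uniformly on $[0,\infty)\times\mathbb R^d$.

After rescaling, the lower-order coefficients are $O(r_j)$ and the sources converge to $\theta R_0$. Interior estimates bound $w_j$ in each $W_p^{1,2}(Q_\rho)$. Hence every subsequence has a further subsequence that converges locally uniformly, together with its gradient, to a solution $V$ of $P_0V=-\theta R_0$.

Since $0$ is a density point of $E_0$, every point of $\mathbb R^d$ is a limit of points of $r_j^{-1}E_0$. So $\nabla V(0,\cdot)=0$. As $V(0,0)=0$, we get $V(0,\cdot)=0$.

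Now $P_0(V-\theta\Phi)=0$, and $V-\theta\Phi$ has polynomial growth on $[0,\infty)\times\mathbb R^d$. Interior derivative estimates on large cylinders show that it is a polynomial. It vanishes at $t=0$, so it is zero. This proves the claim.

*Step 2: the growth of $w$.* Put $S(r)=\sup_{Q_r}|w|$, and suppose that $S(r)/r^{k+2}$ is unbounded on $(0,r_0]$. Let $r_j$ maximise this ratio on $[1/j,r_0]$, and take $S_j=S(r_j)$. Then $r_j\to0$, (6) holds, and $\theta=0$. Step 1 gives $w_j\to0$, which contradicts $\sup_{Q_1}|w_j|=1$. Thus $S(r)\le Cr^{k+2}$.

*Step 3: conclusion.* We can now apply Step 1 to any sequence $r_j\to0$, with $S_j=r_j^{k+2}$. It gives

$$r^{-k-1}\nabla w(r^2,rx)\to\nabla\Phi(1,x)\quad\text{uniformly on }B_1.$$

For each $\varepsilon>0$ and all small $r$, the set $r^{-1}E_{r^2}\cap B_1$ therefore lies in $\{|\nabla\Phi(1,\cdot)|\le\varepsilon\}\cap B_1$. The measure of this last set tends to zero with $\varepsilon$, because $\nabla\Phi(1,\cdot)$ is a nonzero polynomial map. ∎

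## 4. Proof of Theorem 1

Put $E_t=\{\nabla u(t,\cdot)=0\}$. By Lemma 6(i), $t\in\mathcal T$ implies $|E_t|>0$.

Let $x_0$ be a density point of $E_{t_0}$. Let $c$ solve

$$c'(t)=-h_0(t,x_0,c(t)),\qquad c(t_0)=u(t_0,x_0).$$

The solution exists on $[0,T]$, since $h_0$ is Lipschitz in $y$. Put

$$w=u-c,\qquad R(t,x)=h_0(t,x,c(t))-h_0(t,x_0,c(t)).$$

By (2), on each $[0,T']\times\mathbb R^d$ with $T'<T$,

$$|Pw+R|\le M(|w|+|\nabla w|).$$

If $R\equiv0$, Lemma 7 gives $u\equiv c$, so $g$ is constant by (3).

**(a)** Here $R\equiv0$ always. So no $E_t$ has a density point, and $|E_t|=0$ for every $t$.

**(b)** Here $c$ and $R$ are analytic for $0<t<T$. Since $g$ is non-constant, $R\not\equiv0$, so its Taylor series at $(t_0,x_0)$ is nonzero. Thus Lemma 8 applies at every density point of every $E_t$.

For $t<T-n^{-2}$, let $F^n_t$ be the closed set of points $x$ such that, for all $0<r\le1/n$,

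$$|E_t\cap B_r(x)|\ge\tfrac23|B_r|\quad\text{and}\quad|E_{t+r^2}\cap B_r(x)|\le\tfrac13|B_r|.$$

By Lemma 8, each density point of $E_t$ lies in some $F_t^n$. So $|E_t|>0$ implies $|F_t^n|>0$ for some $n$.

If $0<s-t\le n^{-2}$, the choice $r^2=s-t$ shows that $F_t^n\cap F_s^n=\emptyset$. Hence, for each $n$, only countably many of the sets $F_t^n$ have positive measure. Thus $|E_t|=0$ for all but countably many $t$.

**(c)** Let $s<t$ and $\tau=t-s$. For every constant $\kappa$, the function

$$(\theta,x)\mapsto u(\theta+\tau,x)+\kappa e^{\delta\theta}$$

solves (2) on $[0,T-\tau)\times\mathbb R^d$. Suppose that $\nabla u(s,\cdot)=\nabla u(t,\cdot)$ on a set of positive measure, and let $x_0$ be a density point of this set. Choose $\kappa$ so that the new solution equals $u$ at $(s,x_0)$. Lemma 7, applied to their difference, gives

$$\nabla u(\theta+\tau,\cdot)=\nabla u(\theta,\cdot)\qquad(0\le\theta<T-\tau). \tag{7}$$

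Call $s$ and $t$ equivalent if $\nabla u(s,\cdot)\equiv\nabla u(t,\cdot)$. By (7), inequivalent times satisfy $|E_s\cap E_t|=0$. So only countably many equivalence classes meet $\mathcal T$.

If $\mathcal T$ is uncountable, one class contains pairs of arbitrarily close times. By (7), the continuous function $\nabla u$ then has arbitrarily small periods in time, so it is independent of time. Thus $u=\varphi(x)+c(t)$ with $\varphi\in C^1$. By (3), $c$ has a limit at $T$. Normalising this limit to zero gives $g=\varphi$ a.e., and hence $Y_t=g(X_t)+c(t)$.

In that case $Y_t$ has a density exactly when $g(X_T)$ does, because $X_t$ and $X_T$ have equivalent laws. This gives the last assertion. ∎

## 5. Proof of Theorem 2

Put $v=\sigma u_x$, so that $Z_t=v(t,X_t)$. Equation (2) reads

$$u_t+\tfrac12\sigma v_x+\Big(\frac b\sigma-\frac{\sigma_x}2\Big)v+h(t,x,u,v)=0.$$

Applying $\sigma\partial_x$, and using $\sigma u_{tx}=v_t-(\sigma_t/\sigma)v$, gives

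$$v_t+\tfrac12\sigma^2v_{xx}+(b+\sigma h_z)v_x+G(t,x,u,v)=0. \tag{8}$$

**(a)** Suppose that $Z_{t_0}$ has no density. By Lemma 6(i), the set $\{v_x(t_0,\cdot)=0\}$ has a density point $x_0$. Solve $c'=-G(t,c)$ with $c(t_0)=v(t_0,x_0)$ on a short interval $[t_0,t_1]$. By (8), $v-c$ satisfies (4) with $M$ locally bounded. Lemma 7 shows that $v(t_0,\cdot)$ is constant, so $Z_{t_0}$ is deterministic.

Now assume (Q). Since $\sigma$ is bounded and has constant sign, a bounded function $\varphi$ for which $\sigma\varphi'$ is constant in $x$ must itself be constant. Applying this to $u(t_0,\cdot)$ gives $E_{t_0}=\mathbb R$. Applying it to $h_0(t,\cdot,y)$, for which $\sigma\partial_xh_0=G(t,0)$, shows that $h_0$ is independent of $x$. By Theorem 1(a), $g$ is constant.

Conversely, if $g$ is constant, then $Y$ solves an ordinary differential equation and $Z=0$.

**(b)** Put $q=v_x$, and fix $t$ outside the countable set given by Lemma 6(iii). By Lemma 6(ii), both $q(t,\cdot)$ and $q_t(t,\cdot)$ are flat at a.e. point $x_0$ of $\{q(t,\cdot)=0\}$. Differentiating (8) shows that

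$$\partial_x[G(t,x,u,v)]=-q_t-\partial_x\big[\tfrac12\sigma^2q_x+(b+\sigma h_z)q\big]$$

is flat at $x_0$. For any smooth $F$,

$$\sigma\partial_x[F(t,x,u,v)]=(\mathcal DF)(t,x,u,v)+\sigma F_z\,q.$$

By induction, $(\mathcal D^kG)(t,x,u,v)$ is flat at $x_0$ for every $k\ge1$. Hence $v_x(t,x)\ne0$ for a.e. $x$ such that $(t,x,u,v)\notin\Gamma$. Lemma 6(i) concludes.

**(c)** Smooth solutions of analytic parabolic equations are analytic in the space variable [F]. So either $v_x(t,\cdot)\ne0$ a.e., or $v(t,\cdot)$ is constant. In the second case $E_t=\mathbb R$, as in (a). By Theorem 1(b), this occurs for only countably many $t$. ∎

## 6. Proof of Theorem 3

Here $Z_t=\nabla u(t,W_t)$, the function $u$ is bounded, and

$$u_t+\tfrac12\Delta u+h(t,\nabla u)=0.$$

### Part (a)

Let $e\ne0$ and $v=\partial_eu$. On $[0,T']\times\mathbb R^d$, the gradient of $u$ is bounded and $h$ is locally Lipschitz in $z$. Hence $|\partial_e[h(t,\nabla u)]|\le M|\nabla v|$ a.e. By $L^p$ regularity for the heat equation, $v$ is locally in every $W_p^{1,2}$, and $|Pv|\le M|\nabla v|$.

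Suppose that $\nabla v(t_0,\cdot)$ is flat at $x_0$, or that $x_0$ is a density point of its zero set. Lemma 7, applied to $v-v(t_0,x_0)$, shows that $v$ is constant on $[0,T)\times\mathbb R^d$. Since $u$ is bounded, $v=0$. Using (3) with starting points $0$ and $se$, we get $g(W_T+se)=g(W_T)$ a.s. So $e$ is an invariant direction, a contradiction. We have proved:

> $(\ast)$ For every $t$ and every $e\neq0$, the function $\nabla\partial_eu(t,\cdot)$ is nonzero a.e. and is flat at no point.

Lemma 6(i) now gives (a). For the other parts, it suffices to prove that $\det D^2u(t,\cdot)\ne0$ a.e.

### Part (b)

Write $u_i$ and $u_{ij}$ for spatial derivatives. On the open set $\{u_{11}\ne0\}$, put

$$m=\frac{u_{12}}{u_{11}},\qquad q=u_{22}-\frac{u_{12}^2}{u_{11}},\qquad V=(-m,1).$$

Then $D^2u\,V=(0,q)$ and $\det D^2u=u_{11}q$.

Let $\mathcal L=\partial_t+\frac12\Delta+h_z(t,\nabla u)\cdot\nabla$. Differentiating the equation twice gives $\mathcal L(D^2u)=-D^2u\,h_{zz}\,D^2u$. Regard $q$ as a function of the matrix $D^2u$. In a symmetric direction $B$, its first derivative is $V^{\mathsf T}BV$ and its second derivative is $-2(B_{12}-mB_{11})^2/u_{11}$. The chain rule therefore gives

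$$\mathcal Lq=-h_{z_2z_2}\,q^2-u_{11}|\nabla m|^2. \tag{9}$$

Fix $t$ outside the countable set given by Lemma 6(iii) for $q$. Suppose that $\det D^2u(t,\cdot)=0$ on a set $E$ of positive measure. On $E$, $u_{11}=0$ implies $\nabla u_1=0$. So $(\ast)$ gives $u_{11}\neq0$ a.e. on $E$.

At a.e. point of $E$, $q(t,\cdot)$ is flat and $q_t=0$. By (9), $\nabla m=0$ a.e. on $E$. Lemma 6(ii) then provides a point $x_0$ at which both $q(t,\cdot)$ and $m(t,\cdot)-m_0$ are flat, where $m_0=m(t,x_0)$. For $e=(-m_0,1)$, the function

$$\nabla\partial_eu=(0,q)+(m-m_0)\nabla u_1$$

is flat at $x_0$. This contradicts $(\ast)$.

### Part (c)

We need a rigidity lemma. Its first step, that the fibres of a degenerate gradient map are affine, is classical [HN].

**Lemma 9.** Let $w$ be entire on $\mathbb C^d$ and real on $\mathbb R^d$. Let $f=w$, or let $f=\log w$ with $w>0$ on $\mathbb R^d$. If $D^2f$ is bounded on $\mathbb R^d$ and $\det D^2f\equiv0$, then $\partial_ef$ is constant for some $e\ne0$.

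*Proof.* Put $A=D^2f$, and let $k<d$ be its maximal rank on $\mathbb R^d$. The case $k=0$ is trivial. Otherwise, the constant rank theorem gives an open set $O$ such that $\Sigma=\nabla f(O)$ is a connected $k$-dimensional submanifold and $\nabla f:O\to\Sigma$ is a submersion.

Since $A$ is symmetric,

$$\ker A(x)=(T_{\nabla f(x)}\Sigma)^\perp.$$

The tangent space of a fibre is thus constant along that fibre, so the fibres are locally affine.

Let $n$ be a smooth normal field on $\Sigma$, and put $V=n\circ\nabla f$. For $x\in O$, we have $\nabla f(x+sV(x))=\nabla f(x)$ for small $s$, and then for all real $s$ by analyticity. Differentiating in $x$ gives

$$A(x+sV(x))\,\big(I+sDV(x)\big)=A(x). \tag{10}$$

Hence $s\mapsto A(x+sV(x))$ is a rational function.

It is also entire. This is clear if $f=w$. If $f=\log w$, then $f$ is affine on the real line $x+\mathbb RV(x)$. So $w(x+sV(x))=e^{c_0+c_1s}$ has no complex zeros, and $A=D^2w/w-\nabla w\otimes\nabla w/w^2$ has no poles on the complex line.

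An entire rational function is a polynomial. This one is bounded on $\mathbb R$, so it is constant. Now (10) gives $A\,DV=0$. In other words, every tangential derivative of every normal field $n$ is normal to $\Sigma$. The second fundamental form of $\Sigma$ therefore vanishes, and $\Sigma$ lies in a proper affine subspace. So some $\partial_ef$, with $e\neq0$, is constant on $O$, and hence on $\mathbb R^d$. ∎

Let $H_\tau=e^{\tau\Delta/2}$ be the heat semigroup. By the Cole–Hopf formula, up to a translation and an additive constant,

$$u(t,\cdot)=\gamma^{-1}\log H_{T-t}(e^{\gamma g})\ \text{ if }\gamma\ne0,\qquad u(t,\cdot)=H_{T-t}g\ \text{ if }\gamma=0.$$

For bounded $\varphi$, the function $H_{T-t}\varphi$ is entire and has bounded derivatives on $\mathbb R^d$. Also, $H_{T-t}(e^{\gamma g})$ is bounded away from zero on $\mathbb R^d$. So $D^2u(t,\cdot)$ is bounded. Lemma 9 and $(\ast)$ show that $\det D^2u(t,\cdot)\not\equiv0$. This function is analytic, so it is nonzero a.e.

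### Part (d)

Let $u^\lambda$ correspond to $\lambda g$. We first show that $u^\lambda(t,x)$ is jointly analytic in $(\lambda,x)$, by the parameter trick of Angenent [An].

By comparison with translates, $|\nabla u^\lambda|\le|\lambda|\operatorname{Lip}(g)$. Let $\mathcal X$ be the Banach space of functions $U$ on $[0,T)\times\mathbb R^d$ such that $U$ and $\nabla U$ are bounded and continuous. For $\mu\in\mathbb R^d$, the function $U(t,x)=u^\lambda(t,x+(T-t)\mu)$ lies in $\mathcal X$ and solves

$$U(t)=\lambda H_{T-t}g+\int_t^TH_{s-t}\big[h(s,\nabla U(s))+\mu\cdot\nabla U(s)\big]\,ds. \tag{11}$$

The right side is analytic in $(U,\lambda,\mu)$, because the Taylor series of $h$ have a uniform radius of convergence on compact sets.

We have $\|\nabla H_\tau\varphi\|_\infty\le C\tau^{-1/2}\|\varphi\|_\infty$. In norms weighted by $e^{-\nu(T-t)}$, the operator $F\mapsto\int_t^TH_{s-t}F(s)\,ds$ from $C_b$ to $\mathcal X$ therefore has norm $O(\nu^{-1/2})$. Taking $\nu$ large shows that (11) has at most one solution in $\mathcal X$, and that its linearisation in $U$ is invertible. By the analytic implicit function theorem, $U$ depends analytically on $(\lambda,\mu)$. Evaluation at $(t,0)$ proves the joint analyticity.

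At $\lambda=0$ we have $\nabla u^0=0$. Differentiating (11) in $\lambda$ gives

$$\partial_\lambda u^\lambda(t,x)\big|_{\lambda=0}=H_{T-t}g(x+\ell),\qquad \ell=\int_t^Th_z(s,0)\,ds.$$

Consequently,

$$\det D^2u^\lambda(t,x)=\lambda^d\det D^2H_{T-t}g(x+\ell)+O(|\lambda|^{d+1}).$$

By the proof of (c) with $h=0$, the leading coefficient is nonzero at some point $x_*$. So the analytic function $\lambda\mapsto\det D^2u^\lambda(t,x_*)$ has a closed discrete zero set. For every other $\lambda$, the analytic function $\det D^2u^\lambda(t,\cdot)$ is nonzero a.e. ∎

## 7. Proof of Theorem 4

Let $u^\lambda$ correspond to $g_\lambda$. For $\lambda,\lambda'$ in a bounded set, the usual linearisation of the BSDE gives

$$Y_s^{\lambda'}-Y_s^\lambda=\mathbb E^{\mathbb Q}\Big[e^{\int_s^T\alpha_r\,dr}(g_{\lambda'}-g_\lambda)(X_T)\,\Big|\,\mathcal F_s\Big]. \tag{12}$$

Here $|\alpha|\le K$, and the density of $\mathbb Q$ is the stochastic exponential of a martingale with uniformly bounded BMO norm. Thus $|u^{\lambda'}-u^\lambda|\le C|\lambda'-\lambda|$.

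By (4) and interior estimates, $\lambda\mapsto u^\lambda$ is locally Lipschitz into each space $W_p^{1,2}((0,T')\times B)$, $1<p<\infty$. These spaces are separable and reflexive. By Rademacher's theorem, the map is differentiable in all of them at a.e. $\lambda$. At such a point, the directional derivative $w_\mu$ is linear in $\mu\in\mathbb R^n$. It is bounded and satisfies (4), with $M$ bounded on each $[0,T']\times\mathbb R^d$.

We claim that $w_\mu\not\equiv0$ for $\mu\ne0$. Put $\xi=\sum_i\mu_i\phi_i(X_T)$ and $\xi_s=\mathbb E[\xi\mid\mathcal F_s]$. Apply the reverse Hölder inequality for BMO exponentials [K, Theorem 3.1] in (12), and pass to the limit in the difference quotients. For some $p<\infty$, this gives

$$\mathbb E|w_\mu(s,X_s)-\xi_s|\le C(T-s)+C\|\xi-\xi_s\|_{L^p}.$$

So $w_\mu(s,X_s)\to\xi$ in $L^1$ as $s\uparrow T$. By linear independence, $\xi$ is not a.s. zero, which proves the claim.

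**(a)** If the conclusion fails, the closed set $\{(x,\lambda):\nabla u^\lambda(t,x)=0\}$ has positive measure. A locally Lipschitz function of $\lambda$ has zero derivative a.e. on its zero set. By Fubini's theorem, there are a differentiability point $\lambda$ and a set $E$ of positive measure such that $\nabla w_\mu(t,\cdot)=0$ on $E$ for all $\mu$.

Let $x_0$ be a density point of $E$. Since $n\ge2$, some $\mu\ne0$ satisfies $w_\mu(t,x_0)=0$. Lemma 7 gives $w_\mu\equiv0$, a contradiction.

**(b)** With smooth coefficients, Schauder estimates make $\lambda\mapsto u^\lambda$ locally Lipschitz in every interior $C^k$ norm. The difference quotients thus converge to $w_\mu$ in $C^\infty_{\rm loc}$.

If the conclusion fails, apply the argument of (a) to $\partial_x(\sigma\partial_xu^\lambda)$. Together with Lemma 6(ii), it gives a point $x_0$ at which $\partial_x(\sigma\partial_xw_\mu)(t,\cdot)$ is flat for all $\mu$. Since $n\ge3$, some $\mu\neq0$ satisfies $w_\mu(t,x_0)=\partial_xw_\mu(t,x_0)=0$. Then $w_\mu(t,\cdot)$ is flat at $x_0$, and Lemma 7 again gives a contradiction.

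Optimality is shown in Example 4 below. ∎

## 8. Sharpness

In all the examples $X=W$. In the first four, $d=1$.

**Example 1: any countable set of times can be exceptional in Theorem 1(c).** Let $(t_k)_{k\ge1}$ be a sequence in $(0,T)$, and let $\chi\in C_c^\infty(0,1)$ equal $1$ on an interval. Put

$$\varphi(x)=-\sin x\sum_ke^{(t_k-T)/2}\chi(x-k),\qquad h=-\tfrac12\varphi''(x),\qquad g=\varphi+\sin.$$

The data are autonomous, and bounded together with all their derivatives. The solution $u=\varphi(x)+e^{(t-T)/2}\sin x$ is not of the form $g(x)+c(t)$. Each $u(t_k,\cdot)$ vanishes on an interval, so each $Y_{t_k}$ has an atom.

**Example 2: exceptional times occur in Theorems 1(b), 2(b) and 2(c).** This is a bounded variant of an example in [MPR]. Let $T=1$, $g=\frac12\sin x$ and $h=(\frac t2-\frac54)\sin x$. The data are analytic and $\Gamma=\emptyset$. Yet $u=(t-\frac12)\sin x$, so $Y_{1/2}=Z_{1/2}=0$.

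**Example 3: smoothness alone is not enough.** Take $u=(1+t)\chi(x)$, $h=-u_t-\frac12u_{xx}$ and $g=u(T,\cdot)$. Every $Y_t$ has an atom. So analyticity cannot be dropped from Theorem 1(b), nor autonomy from Theorem 1(c).

**Example 4: condition (1) does not suffice for $Z$, and Theorem 4 is optimal.** Let $\beta$ be smooth, zero on $[-1,1]$, and equal to $\operatorname{sgn}x$ for $|x|\ge2$. Put

$$h=\beta(x)z,\qquad \varphi(x)=\int_0^x\exp\Big(-2\int_0^y\beta\Big)dy.$$

Then $\varphi$ is bounded and $\frac12\varphi''+\beta\varphi'=0$. The terminal condition $\lambda_1+\lambda_2\varphi$ gives $Z_t=\lambda_2\varphi'(W_t)$, which has an atom for all $\lambda$ and $t$. So two parameters do not suffice for $Z$. Constant terminal conditions show that one parameter does not suffice for $Y$.

**Example 5: in Theorem 3(c), boundedness of $g$ cannot be relaxed to linear growth.** Let $d=3$ and $h=0$, and take Sacksteder's function [Sa],

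$$g=x_1\cos x_3+x_2\sin x_3.$$

No directional derivative of $g$ is constant. Yet $u=e^{(t-T)/2}g$, so $(Z^1_t)^2+(Z^2_t)^2=e^{t-T}$, and the law of $Z_t$ is singular.

## References

[AB] O. Aboura, S. Bourguin, *Density estimates for solutions to one dimensional backward SDE's*, Potential Anal. 38 (2013).

[AK] F. Antonelli, A. Kohatsu-Higa, *Densities of one-dimensional backward SDEs*, Potential Anal. 22 (2005).

[An] S. Angenent, *Nonlinear analytic semiflows*, Proc. Roy. Soc. Edinburgh A 115 (1990).

[Ar] D. G. Aronson, *Non-negative solutions of linear parabolic equations*, Ann. Scuola Norm. Sup. Pisa 22 (1968).

[BS] S. Bourguin, D. C. Schwarz, *Densities for scalar-valued BSDEs via unique continuation and backward uniqueness*, arXiv:2610.02106 (2026).

[BT] C. Bardos, L. Tartar, *Sur l'unicité rétrograde des équations paraboliques et quelques questions voisines*, Arch. Rational Mech. Anal. 50 (1973).

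[EFV] L. Escauriaza, F. J. Fernández, S. Vessella, *Doubling properties of caloric functions*, Appl. Anal. 85 (2006); arXiv:math/0611462.

[ESX] L. Escauriaza, D. C. Schwarz, H. Xing, *Radner equilibrium and systems of quadratic BSDEs with discontinuous generators*, arXiv:2008.03500.

[F] A. Friedman, *On the regularity of the solutions of nonlinear elliptic and parabolic systems of partial differential equations*, J. Math. Mech. 7 (1958).

[HN] P. Hartman, L. Nirenberg, *On spherical image maps whose Jacobians do not change sign*, Amer. J. Math. 81 (1959).

[K] N. Kazamaki, *Continuous Exponential Martingales and BMO*, Lecture Notes in Math. 1579, Springer, 1994.

[LP] R. Likibi Pellat, O. Menoukeu Pamen, *Density analysis for coupled forward-backward SDEs with non-Lipschitz drifts and applications*, arXiv:2309.08061.

[LSU] O. A. Ladyzhenskaya, V. A. Solonnikov, N. N. Ural'tseva, *Linear and Quasi-linear Equations of Parabolic Type*, AMS, 1968.

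[M] T. Mastrolia, *Density analysis of non-Markovian BSDEs and applications to biology and finance*, arXiv:1602.06101.

[MPR] T. Mastrolia, D. Possamaï, A. Réveillac, *Density analysis of BSDEs*, Ann. Probab. 44 (2016); arXiv:1402.4416.

[OS] C. Olivera, E. Shamarova, *Gaussian density estimates for solutions of fully coupled forward-backward SDEs*, arXiv:1807.11448.

[Sa] R. Sacksteder, *On hypersurfaces with no negative sectional curvatures*, Amer. J. Math. 82 (1960).

[Si] L. Simon, *Schauder estimates by scaling*, Calc. Var. Partial Differential Equations 5 (1997).

[V] A. Yu. Veretennikov, *On strong solutions and explicit formulas for solutions of stochastic integral equations*, Mat. Sb. 111 (1980).

[Zh] J. Zhang, *Backward Stochastic Differential Equations: From Linear to Fully Nonlinear Theory*, Springer, 2017.
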